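# What dissipative barriers see: a Weyl law, spectral exactness, and invisible spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dissipative barrier method approximates the shifted spectrum $\sigma(H)+i\gamma$ of a Schrödinger operator $H$ by the eigenvalues of $H+i\gamma\chi_{B_R}$. For the essential spectrum it had been justified only for special potentials on the half-line. We prove, in every dimension and for every potential bounded below, that these eigenvalues reproduce the local density of states at resolution $\delta$ up to an error $O(R^{d-1}/\delta)$. Spectral exactness follows for all such operators in one dimension and in tubes, and for periodic, almost periodic and ergodic potentials in all dimensions. We also prove that spectral inclusion is false in general. In particular, for $d\ge4$ there is a bounded real potential with a spectral point that is missed by every radial barrier.

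## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be open, let $A\in L^2_{\rm loc}(\Omega;\mathbb R^d)$, and let $V\in L^1_{\rm loc}(\Omega)$ be real and bounded below. Let
$$H=(-i\nabla-A)^2+V$$
be the Dirichlet realisation, defined by closing its form on $C_c^\infty(\Omega)$. Fix $\gamma>0$. A *barrier* is a measurable, compactly supported function $s:\mathbb R^d\to[0,1]$, not identically zero. Put
$$T_s=H+i\gamma s .$$
The non-real spectrum of $T_s$ consists of isolated eigenvalues of finite multiplicity in $0<\operatorname{Im}z\le\gamma$.

The dissipative barrier method [MS] computes these eigenvalues, which lie away from the spectral pollution on the real axis, and uses them to approximate $\sigma(H)+i\gamma$. The basic question is whether every point of $\sigma(H)+i\gamma$ is recovered as $s\to1$, for instance when $s=\chi_{B_R}$ with $B_R=\{|x|<R\}$ and $R\to\infty$.

### Known results

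Isolated eigenvalues are recovered [MS, S1]. For the essential spectrum, the best result we know is due to Stepanenko [S1]. It concerns half-line operators whose solutions continue analytically through the spectrum. The examples are eventually periodic potentials, and integrable potentials that decay exponentially or are dilation analytic. Away from band edges and embedded resonances he obtains convergence at rate $O(1/R)$. Eigenvalue bounds for integrable potentials on the half-line are in [S2].

Marletta and Naboko [MN] for $d=1$, and recently Colbrook and Marletta [CM] for $d\ge2$, settled the other limit in the method. They show that, for a *fixed* barrier, truncating the domain loses no essential spectrum. The estimate in [CM] involves a Schatten norm of the whole barrier, so it does not decide the expanding barrier problem. Related results on eigenvalue distribution exist for nearly Hermitian matrix sequences [GS] and for resonances of large one-dimensional samples [K].

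### New results

Let $\Gamma$ be the *interface* of $s$: the set of points having no neighbourhood on which $s\equiv0$ or $s\equiv1$. We measure its size by
$$b(s)=\int_\Omega e^{-\operatorname{dist}(x,\Gamma)/2}\,dx .$$
Thus $b(\chi_{B_R})\le C_dR^{d-1}$ for $R\ge1$. Let $\mu_s$ count the eigenvalues of $T_s$ in $\mathbb C_+=\{\operatorname{Im}z>0\}$ with algebraic multiplicity. With $P=\chi_{\{s=1\}}$, let
$$\nu_s(I)=\operatorname{tr}\big(P\,1_I(H)P\big)$$
be the local density of states.

**Theorem 1 (Weyl law).** *Let $K\subset\mathbb C_+$ be compact. There is a constant $C$, depending only on $d,\gamma,K$ and a lower bound for $V$, with the following property. For every barrier $s$, every $\delta\in(0,1]$, and every $f\in C^2(\mathbb C)$ supported in $K$ with $|\partial^\alpha f|\le\delta^{-|\alpha|}$ for $|\alpha|\le2$,*
$$\Big|\int f\,d\mu_s-\int f(\lambda+i\gamma)\,d\nu_s(\lambda)\Big|\le \frac{C\,b(s)}{\delta}.\tag{1}$$
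*Moreover,*
$$\int_K(\gamma-\operatorname{Im}z)\,d\mu_s(z)\le C\,b(s),\tag{2}$$
*and, with a constant depending on $\lambda_0$ in place of $K$,*
$$\nu_s\{\lambda\le\lambda_0:\operatorname{dist}(\lambda+i\gamma,\sigma(T_s))\ge\delta\}\le \frac{C\,b(s)}{\delta}.\tag{3}$$

Take $s=\chi_{B_R}$. If $|B_R|^{-1}\nu_s$ converges vaguely to a density of states $\nu_\infty$, then by (1), $|B_R|^{-1}\mu_s$ converges vaguely in $\mathbb C_+$ to $\nu_\infty$ shifted by $i\gamma$. By (3), for $0<t\le R$, the energies below $\lambda_0$ that are missed by more than $t/R$ have $|B_R|^{-1}\nu_s$-measure at most $C/t$. So the rate $1/R$ holds in measure for every potential.

The next theorem allows the domain to be truncated while the barrier expands. For $R\ge1$ let $\Omega_R$ be any open set with $\Omega\cap B_{R+1}\subset\Omega_R\subset\Omega$. Let $H_R$ be the Dirichlet realisation on $\Omega_R$, and put $T_R=H_R+i\gamma\chi_{B_R}$. The choice $\Omega_R=\Omega$ gives the expanding barriers of [S1].

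**Theorem 2 (spectral exactness).** *Assume one of the following.*

*(i) $\sup_R|\Omega\cap(B_{R+1}\setminus B_R)|<\infty$, with no further condition on $V$ or $A$. This covers $d=1$ and all subdomains of cylinders with bounded cross-section.*

*(ii) $\Omega=\mathbb R^d$, $A=0$ and $V=V_0+q$, where $V_0,q$ are bounded and real and $q\to0$ at infinity. Here $V_0$ is periodic, or Bohr almost periodic, or almost any realisation of a $\mathbb Z^d$-ergodic random field.*

*Then, for $\lambda\in\mathbb R$, the distance $\operatorname{dist}(\lambda+i\gamma,\sigma(T_R))$ tends to $0$ as $R\to\infty$ if $\lambda\in\sigma(H)$, and has positive lower limit otherwise.*

By (3), only spectrum carrying at most a surface-order number of states can be missed. Such spectrum can indeed be missed. Write $D_x=-i\partial_x$.

**Theorem 3 (invisible spectrum).** *In each case below, for every $\gamma>0$ there is $r>0$ such that $\operatorname{dist}(\lambda+i\gamma,\sigma(T_s))\ge r$ for all the barriers specified.*

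*(a) $d\ge4$, $H=-\Delta+V$ for a suitable $V\in L^\infty(\mathbb R^d;\mathbb R)$, and $\lambda$ is a suitable point of $\sigma(H)$. The barriers are all radial barriers, in particular all $\chi_{B_R}$.*

*(b) $d\ge2$, $\lambda=-\frac12$, and*
$$H=-\Delta-2\operatorname{sech}^2\big(y-\tfrac1{20}\log(1+|x|^2)\big),\qquad (x,y)\in\mathbb R^{d-1}\times\mathbb R,$$
*for which $\sigma(H)=[-1,\infty)$. The barriers are the indicators of a suitable increasing sequence of balls exhausting $\mathbb R^d$.*

*(c) $H=(D_x-y)^2+D_y^2$ on the half-plane $y>0$, for which $\sigma(H)=[1,\infty)$, and $\lambda\in\sigma(H)\setminus\{1,3,5,\dots\}$. All barriers are allowed.*

**Sharpness.** In (c), translation invariance gives $\nu_{\chi_{B_R}}(I)\ge cR$ for large $R$ and any open interval $I\ni\lambda$. Hence $b(s)$ in (1) and (3) cannot be replaced by $o(b(s))$.

For the dependence on $\delta$, take $V=0$ on the half-line. Eigenvalues $z$ near $[1,2]+i\gamma$ solve $e^{2ikR}=(\sqrt z+k)/(\sqrt z-k)$, where $k=\sqrt{z-i\gamma}$ and the roots are principal. The right side has modulus at least $1+c$ there. So the eigenvalues stay at distance at least $c'/R$ from $[1,2]+i\gamma$, and with $\delta=c'/R$ both sides of (3) have order $R$.

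**Scope.** The balls in (b) are not concentric. We do not know whether inclusion can fail for concentric balls and $A=0$ when $d=2,3$. Our rate holds in measure and our potentials are real, so we do not recover the pointwise rate or the complex potentials of [S1].

## 2. Proof of Theorem 1

We compare the eigenvalues of $T_s$ with those of a finite Hermitian matrix by means of a perturbation determinant. Combining such determinants with Jensen's formula is classical (see [DHK]). Here the task is to bound the determinant by the size of the interface alone, up to the line $\mathbb R+i\gamma$.

After adding a constant we may assume $V\ge1$. Write $b=b(s)$, let $\|\cdot\|_p$ denote Schatten norms, and set
$$G=H^{-1},\quad Q=1-P,\quad M=PGP,\quad M'=QGQ,\quad E_1=QGP,\quad E_2=GsQ .$$

### 2.1 Three lemmas

**Lemma 4.** *$G^dP$ is Hilbert–Schmidt, $Gs$ is compact, and*
$$\|E_1M^{2d}\|_1+\|G^dE_1\|_2^2+\|E_1\|_{4d}^{4d}+\|E_2\|_{4d}^{4d}\le C_d\,b .$$

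*Proof.* Write $X\prec Y$ if $|Xu|\le Y|u|$ pointwise. This implies $\|X\|\le\|Y\|$ and $\|X\|_2\le\|Y\|_2$ [Si, Theorem 2.13]. The diamagnetic inequality (see [HS]) and domain monotonicity give $G\prec(1-\Delta_{\mathbb R^d})^{-1}$.

Let $g_0$ be the convolution kernel of $(1-\Delta_{\mathbb R^d})^{-1}$, and put $g=e^{|x|/2}g_0$. Then $g\in L^1\cap L^{2d/(2d-1)}$, so the $d$-fold convolution $g^{*d}$ lies in $L^2$ by Young's inequality. Let $\mathcal G$ be the bounded operator on $L^2(\Omega)$ with kernel $g(x-y)$. For any $\psi\in L^2(\Omega)$,
$$\|\psi\mathcal G^d\|_2=\|\mathcal G^d\psi\|_2\le C_d\|\psi\|_{L^2}.$$
Hence $G^dP$ is Hilbert–Schmidt. So is $(sG^2s)^d\prec\mathcal G^{2d}s$, and therefore $Gs$ is compact.

Put $\omega=e^{-\operatorname{dist}(\cdot,\Gamma)/4}$, so that $\|\omega\|^2_{L^2(\Omega)}=b$. The distance function is 1-Lipschitz, so $\omega M\omega^{-1}\prec\mathcal G$. A segment joining $\{s=1\}$ to $\{s\ne1\}$ meets $\Gamma$, so $E_1\omega^{-2}\prec\mathcal G$ and $\omega^{-1}E_1\prec\mathcal G$. The first two bounds now follow from
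$$E_1M^{2d}=(E_1\omega^{-2})\cdot\omega(\omega M\omega^{-1})^d\cdot\omega M^d,\qquad G^dE_1=G^d\omega\cdot\omega^{-1}E_1 .$$
Finally $sQ$ vanishes off $\Gamma$. Thus $E_j\prec\mathcal G\omega$ and $(E_j^*E_j)^d\prec\mathcal G^{2d}\omega$ for $j=1,2$, which gives the last two bounds. ∎

**Lemma 5.** *Let $\mathcal D$ be a smooth Jordan domain and $w_0\in\mathcal D$. Let $g$ be holomorphic in $\mathcal D$, with $|g|\le e^\beta$ and $|g(w_0)|\ge e^{-\beta}$. Then, for all $t>0$,*
$$\sum_{g(w)=0}\operatorname{dist}(w,\partial\mathcal D)\le C\beta,\qquad \int_{\{w\in\mathcal D:\ \operatorname{dist}(w,\partial\mathcal D)<t\}}\big|\log|g|\big|\,d^2w\le C\beta t,$$
*where $C=C(\mathcal D,w_0)$.*

*Proof.* The Riemann map is bi-Lipschitz, so we may take the unit disc and $w_0=0$. The first bound follows from Jensen's formula. The function $\beta-\log|g|$ is nonnegative and superharmonic, so its mean on each circle about $0$ is at most $2\beta$. Integrating over the radii gives the second bound. ∎

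Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

**Lemma 6.** *Let $X,Y$ be bounded and self-adjoint, with $X-Y$ of finite rank. If $\phi\in C_c^2(\mathbb R)$ and $|\phi^{(k)}|\le\delta^{-k}$ for $k\le2$, then $\|\phi(X)-\phi(Y)\|_1\le C\delta^{-1}\|X-Y\|_1$.*

*Proof.* The extension $\tilde\phi(x+iy)=(\phi(x)+iy\phi'(x))\chi(y/\delta)$ satisfies $|\bar\partial\tilde\phi|\le C|y|\delta^{-2}1_{|y|\le2\delta}$. For a unit vector $e$, the spectral theorem gives $\int\|(X-x-iy)^{-1}e\|^2dx=\pi/|y|$, and likewise for $Y$. Diagonalising $X-Y$ and using Cauchy–Schwarz gives
$$\int\|(X-x-iy)^{-1}(X-Y)(Y-x-iy)^{-1}\|_1\,dx\le\pi\|X-Y\|_1/|y| .$$
Insert these bounds in the Helffer–Sjöstrand formula $\phi(X)=\pi^{-1}\int\bar\partial\tilde\phi(\zeta)(X-\zeta)^{-1}d^2\zeta$. ∎

### 2.2 The determinant

We use the variable $w=z-i\gamma$. Choose a compact neighbourhood $K'$ of $K-i\gamma$ in $\{\operatorname{Im}w>-\gamma\}$. Choose smooth Jordan domains $\mathcal D_\pm\subset\{\pm\operatorname{Im}w>0\}$ that contain $w_\pm=\pm i\gamma/2$ and together cover $K'\setminus\mathbb R$. We can arrange that their closures lie in an open rectangle $\mathcal U\Subset\{\operatorname{Im}w>-\gamma\}$. All bounds below are uniform for $w\in\mathcal U$.

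Put $Z=w+i\gamma(1-s)=wP+zQ-i\gamma sQ$, so that $T_s-z=H-Z$. Define
$$L(w)=1-GZ=1-w(M+E_1)-z(M'+E_1^*)+i\gamma E_2 .$$
The equation $L(w)u=Gv$ is equivalent to $u\in\operatorname{dom}H$ and $(T_s-z)u=v$. Since $L'(w)=-G$, the pencil $L$ has the same Jordan chains as $T_s$.

Let $\varepsilon>0$, to be fixed shortly, and let $\Pi=1_{(\varepsilon,1]}(M)$. This projection has finite rank and satisfies $\Pi\le P$, so it commutes with $Z$. Relative to $\mathcal H_1\oplus\mathcal H_2=\operatorname{ran}\Pi\oplus\operatorname{ran}\Pi^\perp$,
$$L=\begin{pmatrix}1-wM_1&-B^*Z\\-wB&L_{22}\end{pmatrix},\qquad M_1=M|_{\mathcal H_1},\qquad B=\Pi^\perp G\Pi=E_1\Pi .$$
By Lemma 4, $\|B\|_1\le C\varepsilon^{-2d}b$.

Let $E_j'$ be the part of the singular value decomposition of $E_j$ with singular values above $\varepsilon$. Then $\|E_j'\|\le1$, $\|E_j-E_j'\|\le\varepsilon$ and $\operatorname{rank}E_j'\le C\varepsilon^{-4d}b$. Write $L_{22}=N+F$, where
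$$F=\Pi^\perp\big(-wE_1'-z(E_1')^*+i\gamma E_2'\big)\Pi^\perp .$$
On $\mathcal H_2$ we have
$$\|N-(1-zM')\|\le(2|w|+|z|+\gamma)\varepsilon,\qquad\|(1-zM')^{-1}\|\le|z|/\operatorname{Im}z .$$
Fix $\varepsilon=\varepsilon(\gamma,K)$ so small that $\|N^{-1}\|\le C$ on $\mathcal U$, and $\operatorname{Re}z\le1/(2\varepsilon)$ on $K$.

Set $L_0=(1-wM_1)\oplus N$. Then $L-L_0$ has finite rank and $\|L-L_0\|_1\le Cb$. Define
$$\Theta(w)=\det\big(L_0(w)^{-1}L(w)\big).$$
The function $\Theta(w)\det(1-wM_1)=\det((1\oplus N^{-1})L)$ is holomorphic in $\mathcal U$. Multiplying an operator function by an invertible holomorphic one does not change the multiplicities of its characteristic values [GoS]. So the zeros of this determinant are the eigenvalues of $T_s-i\gamma$, with algebraic multiplicity. Consequently
$$\tfrac1{2\pi}\Delta\log|\Theta|=\mu-\nu\quad\text{in }\mathcal U,\tag{4}$$
where $\mu$ is $\mu_s$ in the variable $w$, and $\nu$ counts the eigenvalues of $M_1^{-1}$.

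At $w_\pm$ the function $Z$ is purely imaginary, so $\|(H-Z)^{-1}\|\le1$. Thus $L^{-1}=1+(H-Z)^{-1}Z$ has norm at most $C$ there. From $\Theta^{-1}=\det(1-L^{-1}(L-L_0))$ we get
$$|\Theta(w_\pm)|\ge e^{-Cb}.\tag{5}$$

### 2.3 Bounds up to the real line

Write the polar decomposition of $B$ as $B=US^2$, with $S=|B|^{1/2}$. Then $\|S\|_2^2\le Cb$. On $\mathcal H_1$ put
$$m(w)=S\,w(1-wM_1)^{-1}S .$$
Taking a Schur complement gives $\Theta=\det(1+X_1-X_2\,m\,X_3)$, where
$$X_1=N^{-1}F,\qquad X_2=N^{-1}US,\qquad X_3=SU^*Z .$$
Each of $\|X_1\|_1$, $\|X_1\|_2^2$, $\|X_2\|_2^2$ and $\|X_3\|_2^2$ is at most $Cb$.

In $\mathcal D_\pm$ we have $\pm\operatorname{Im}m\ge0$, and hence $\|(1\mp im)u\|^2\ge\|u\|^2+\|mu\|^2$. Therefore $\alpha=(1\mp im)^{-1}$ and $\alpha m$ are contractions. Now
$$\Theta\det\alpha=\det Y,\qquad Y=\begin{pmatrix}\alpha&\alpha mX_3\\X_2&1+X_1\end{pmatrix}.$$
Since $Y-1$ has finite rank, $|\det Y|^2=\det(Y^*Y)\le\exp\operatorname{tr}(Y^*Y-1)$. Moreover,
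$$\operatorname{tr}(Y^*Y-1)=\operatorname{tr}(\alpha^*\alpha-1)+\|\alpha mX_3\|_2^2+\|X_2\|_2^2+2\operatorname{Re}\operatorname{tr}X_1+\|X_1\|_2^2\le Cb .$$
Thus $|\Theta\det\alpha|\le e^{Cb}$ and $|\det\alpha|\le1$ in $\mathcal D_\pm$. Also
$$|\det\alpha(w_\pm)|\ge e^{-\|m(w_\pm)\|_1}\ge e^{-Cb}.$$
By (5), Lemma 5 applies with $\beta=Cb$ to both $\det\alpha$ and $\Theta\det\alpha$.

In $\mathcal D_\pm$ we have $\operatorname{dist}(w,\partial\mathcal D_\pm)\le|\operatorname{Im}w|$, and on $K-i\gamma$ the reverse inequality holds up to a constant. So Lemma 5 gives (2), together with
$$\int_{K'\cap\{|\operatorname{Im}w|<t\}}\big|\log|\Theta|\big|\,d^2w\le Cbt .\tag{6}$$

Regard $f$ as a function of $w$, and split it as $f_1+f_2$ with $f_1=f\chi(\operatorname{Im}w/\delta)$. Since $|\Delta f_1|\le C\delta^{-2}$, (4) and (6) give $|\int f_1\,d(\mu-\nu)|\le Cb/\delta$. Since $|f_2|\le|\operatorname{Im}w|/\delta$, we have $\int f_2\,d\nu=0$, and (2) gives $|\int f_2\,d\mu|\le Cb/\delta$. Hence
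$$\Big|\int f\,d(\mu-\nu)\Big|\le Cb/\delta.\tag{7}$$

### 2.4 Comparison with the density of states

Return to the variable $z$. Put $\phi(t)=f(1/t+i\gamma)\chi(t)$ for $t>0$ and $\phi(t)=0$ otherwise. Then $\phi$ is supported in $[2\varepsilon,2]$, and $|\phi^{(k)}|\le C\delta^{-k}$ for $k\le2$. The $\nu$-integral in (7) equals $\operatorname{tr}\phi(M_1)$, and the $\nu_s$-integral in (1) equals $\operatorname{tr}P\phi(G)P$.

The operator $G-B-B^*$ is block diagonal with first block $M_1$. By Lemma 6,
$$|\operatorname{tr}\Pi\phi(G)\Pi-\operatorname{tr}\phi(M_1)|\le Cb/\delta .$$
The remaining term $\operatorname{tr}(P-\Pi)\phi(G)(P-\Pi)$ has modulus at most $\|X\|_2^2$, where $X=1_{[2\varepsilon,1]}(G)(P-\Pi)$. This operator is Hilbert–Schmidt by Lemma 4, and
$$GX-XM=1_{[2\varepsilon,1]}(G)E_1(P-\Pi).$$
We have $\|GX\|_2\ge2\varepsilon\|X\|_2$ and $\|XM\|_2\le\varepsilon\|X\|_2$. Therefore
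$$\varepsilon\|X\|_2\le(2\varepsilon)^{-d}\|G^dE_1\|_2\le C\sqrt b .$$
This proves (1).

For (3) we may assume $\delta\le\gamma$. Shift the set in (3) by $i\gamma$, take the indicator of its $\delta/2$-neighbourhood, and mollify at scale $\delta/4$. The resulting function is nonnegative, equals $1$ on the shifted set, and vanishes on $\sigma(T_s)$. Apply (1) to a fixed multiple of it. ∎

## 3. Proof of Theorem 2

Take smooth cutoffs $0\le\chi_R\le1$, equal to $1$ on $B_{R+1/3}$ and supported in $B_{R+2/3}$, with uniformly bounded derivatives. Let $H'$ be $H$ or $H_R$, and let $u\in\operatorname{dom}H'$. By the product rule in the forms, $\chi_Ru\in\operatorname{dom}H\cap\operatorname{dom}H_R$, and both operators map it to
$$\chi_RH'u-2\nabla\chi_R\cdot(\nabla-iA)u-(\Delta\chi_R)u .$$
For a real cutoff $\zeta$, the form of $H'$ at $\zeta u$ equals $\operatorname{Re}\langle H'u,\zeta^2u\rangle+\|u\nabla\zeta\|^2$. Taking $\zeta=0$ on $B_R$ and $\zeta=1$ on $\operatorname{supp}\nabla\chi_R$ gives
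$$\|H\chi_Ru-\chi_RH'u\|^2\le C\|u\|_{L^2(B_R^c)}\big(\|u\|+\|H'u\|\big).\tag{8}$$

**Points outside the essential spectrum.** Let $\lambda\in\mathbb R\setminus\sigma_{\rm ess}(H)$. Let $E$ be the projection onto $\ker(H-\lambda)$, possibly zero, and let $E_R$ be its compression to $L^2(\Omega_R)$. Then $H+E-\lambda$ is invertible. Put $W_R=\gamma\chi_{B_R^c}$.

Suppose that $\|u\|=1$ and $\|(H_R\mp iW_R+E_R-\lambda)u\|=\eta\le1$. Taking imaginary parts gives $\gamma\|u\|^2_{L^2(B_R^c)}\le\eta$. So $\|\chi_Ru\|\ge1-C\eta^{1/2}$, and by (8),
$$\|(H+E-\lambda)\chi_Ru\|\le C\eta^{1/4}+\|(1-\chi_R)E\| .$$
The last term tends to $0$, so $\eta$ is bounded below for large $R$. Hence
$$\mathcal R_R(w)=(H_R-iW_R+E_R-w)^{-1}$$
exists and is uniformly bounded for large $R$ and $w$ in a fixed disc about $\lambda$. When $E=0$, this proves the assertion for $\lambda\notin\sigma(H)$.

Let $E\neq0$ and $\psi\in\operatorname{ran}E$. By (8), $(H_R-iW_R+E_R-w)\chi_R\psi\to(\lambda+1-w)\psi$. Therefore
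$$\det\big(1-E\mathcal R_R(w)E\big)\to\Big(\frac{\lambda-w}{\lambda+1-w}\Big)^{\operatorname{rank}E}$$
uniformly near $\lambda$. Hurwitz's theorem gives zeros $w_R\to\lambda$, and each $w_R+i\gamma$ is an eigenvalue of $T_R$.

**The essential spectrum.** Let $\lambda\in\sigma_{\rm ess}(H)$ and $0<\eta\le1$. Let $n_R$ be the largest number of orthonormal functions $u\in\operatorname{dom}H$ that vanish outside $B_R$ and satisfy $\|(H-\lambda)u\|\le\eta$.

Put $I=(\lambda-2\eta,\lambda+2\eta)$. Each such $u$ satisfies $\|1_I(H_R)u\|^2\ge\frac34$, so $\operatorname{tr}\chi_{B_R}1_I(H_R)\chi_{B_R}\ge\frac34n_R$. The constant in (3) does not depend on the domain. Applying (3) to $H_R$ gives
$$\operatorname{dist}(\lambda+i\gamma,\sigma(T_R))\ge3\eta\quad\Longrightarrow\quad n_R\le C\,b(\chi_{B_R})/\eta .$$
It therefore suffices to show that $n_R/b(\chi_{B_R})\to\infty$.

In case (i), $b(\chi_{B_R})$ is bounded. The spectral subspace of $H$ for $(\lambda-\eta/2,\lambda+\eta/2)$ has infinite dimension. By (8), $\chi_{R-1}u\to u$ in graph norm, uniformly on the unit ball of any finite-dimensional subspace of it. Hence $n_R\to\infty$.

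In case (ii), Weyl's theorem gives $\lambda\in\sigma(H_0)$, where $H_0=-\Delta+V_0$. Choose a unit vector $u\in C_c^\infty$ and a rational $\lambda'$ with $|\lambda-\lambda'|<\eta/3$ and
$$\|(H_0-\lambda')u\|<\eta/3.\tag{9}$$
If $V_0$ is periodic or almost periodic, a relatively dense set of translates of $u$ also satisfies (9).

In the ergodic case, restrict to rational $\eta$ and to $u$ in a fixed countable set that is $H^2$-dense among unit vectors. Then (9) defines countably many events. Almost surely, each of them that occurs has positive probability. By the ergodic theorem, it then occurs for a set of integer translates of positive density.

In either case there are at least $cR^d$ translates satisfying (9) with disjoint supports in $B_R$. On all but a bounded number of these supports, $|q|<\eta/3$. Thus $n_R\ge c'R^d$, while $b(\chi_{B_R})\le CR^{d-1}$. ∎

## 4. A mechanism for invisibility

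Let $H$ be self-adjoint on a Hilbert space $\mathcal H$, and let $J$ be symmetric and $H$-bounded. We say that $(H,J)$ satisfies **(M)** at $\lambda\in\mathbb R$ if there are $c,\eta>0$ such that
$$\|(H-\lambda)u\|\le\eta\|u\|\quad\Longrightarrow\quad\langle Ju,u\rangle\ge c\|u\|^2 .$$
This follows from a strict Mourre estimate $1_I(H)J1_I(H)\ge c'1_I(H)$ on an open interval $I\ni\lambda$, because $u-1_I(H)u$ then has graph norm $O(\eta)\|u\|$. It holds vacuously if $\lambda\notin\sigma(H)$.

The next proposition combines complex deformation [AC] with positive commutator estimates for dissipative operators (compare [R]).

**Proposition 7.** *Let $\theta\mapsto H_\theta\in\mathcal B(\operatorname{dom}H,\mathcal H)$ be holomorphic for $|\theta|<\theta_0$, with $H_\theta=H-i\theta J+O(\theta^2)$. Suppose that $H_{it}=U_tHU_t^*$ for real $t$, with $U_t$ unitary, and that (M) holds at $\lambda$. Then there is $r>0$ such that $H-iW-w$ is invertible whenever*

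- *$|w-\lambda|\le r$;*
- *$0\le W\le\gamma$, and $W$ commutes with every $U_t$;*
- *$H_\theta-iW-w$ is Fredholm of index $0$ for all $|\theta|<\theta_0$.*

*Proof.* Take $\theta>0$ small and put $r=c\theta/2$. Suppose that $(H_\theta-iW-w)u=0$ with $\|u\|=1$. Constants below are independent of $\theta$, $W$ and $w$. We have $\|Hu\|\le C$, and taking imaginary parts gives
$$\langle Wu,u\rangle+\theta\langle Ju,u\rangle\le c\theta/2+C\theta^2 .\tag{10}$$
Hence $\|Wu\|^2\le\gamma\langle Wu,u\rangle\le C\theta$, and so $\|(H-\lambda)u\|\le C\sqrt\theta\le\eta$. Now (M) gives $\langle Ju,u\rangle\ge c$, which contradicts (10) for small $\theta$.

So $H_\theta-iW-w$ is injective, and therefore invertible, for this $\theta$. By the analytic Fredholm theorem it is invertible for all $\theta$ outside a discrete set. In particular it is invertible for some $\theta=it$, where it is unitarily equivalent to $H-iW-w$. ∎

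**Corollary 8.** *Let $H$ be as in Section 1, and let $J=\pm2(D_{x_1}-A_1)$. If (M) holds at $\lambda$, then $\operatorname{dist}(\lambda+i\gamma,\sigma(T_s))\ge r>0$ for all barriers $s$. The same holds within any subspace that reduces $H$ and $x_1$, for the barriers that leave it invariant.*

*Proof.* Take $U_t=e^{\mp itx_1}$, $H_\theta=H-i\theta J-\theta^2$ and $W=\gamma(1-s)$. For $|w-\lambda|\le\gamma/2$ and small $|\theta|$, the operator $H_\theta-i\gamma-w$ is invertible. It differs from $H_\theta-iW-w$ by the $H$-compact operator $i\gamma s$. So Proposition 7 applies. ∎

**Proof of Theorem 3(c).** De Bièvre and Pulé [DP, Lemma 2.1 and Proposition 2.1] show that $\sigma(H)=[1,\infty)$. They also show that $J=-2(D_x-y)$ satisfies a strict Mourre estimate near every $\lambda>1$ that is not an odd integer. Apply Corollary 8. ∎

From now on $v=-2\operatorname{sech}^2$ and $\varphi=2^{-1/2}\operatorname{sech}$. The operator $-\partial^2+v$ on $\mathbb R$ has spectrum $\{-1\}\cup[0,\infty)$, and $\varphi$ is its normalised ground state.

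**Proof of Theorem 3(b).** Put $g(x)=\frac1{20}\log(1+|x|^2)$, so that $V=v(y-g(x))$. Clearly $H\ge-1$. Since $\nabla g$ and $\Delta g$ tend to $0$, cutting off $e^{i\xi\cdot x}\varphi(y-g(x))$ on large distant balls in $x$ gives Weyl sequences. Thus $\sigma(H)=[-1,\infty)$.

Dilation in $x$ alone gives the family
$$H_\theta=-e^{-2i\theta}\Delta_x-\partial_y^2+v\big(y-\tfrac1{20}\log(1+e^{2i\theta}|x|^2)\big).$$
It is holomorphic near $\theta=0$, because the logarithm changes by $O(\theta)$ uniformly in $x$. Here $J=-2\Delta_x-x\cdot\nabla_xV$, and $|x\cdot\nabla_xV|\le\frac15$.

*Step 1: (M) holds at $\lambda=-\frac12$.* Let $\Sigma(x)$ be the sign of $-\partial_y^2+V(x,\cdot)+\frac12$. It equals $1$ minus twice the projection onto $\varphi(\cdot-g(x))$, so $\|\nabla_x\Sigma\|\le4\|\varphi'\||\nabla g|\le\frac15$.

Suppose that $\|u\|=1$ and $\|(H+\frac12)u\|\le\frac14$, and put $\kappa=\|\nabla_xu\|$. Then
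$$\tfrac14\ge\operatorname{Re}\langle(H+\tfrac12)u,\Sigma u\rangle\ge\tfrac12-\kappa^2-\tfrac\kappa5 .$$
Hence $\kappa\ge\frac25$, and $\langle Ju,u\rangle\ge\frac8{25}-\frac15>0$.

*Step 2: half-spaces.* Let $\mathcal N=\{V<-\frac14\}$. Let $0\le W\le\gamma$ be any function equal to $\gamma$ on $\mathcal N$. Then
$$\operatorname{Re}\big[(1+2i/\gamma)(H-iW+\tfrac12)\big]=H+\tfrac12+2W/\gamma\ge\tfrac14 .$$
It follows that
$$\|(H_\theta-iW-w)^{-1}\|\le C\quad\text{for small }|\theta|\text{ and }|w+\tfrac12|,\tag{11}$$
uniformly over all such $W$.

The function $W_a=\gamma\chi_{\{y\ge a\}}$ commutes with dilations in $x$. The set $\mathcal N_a=\mathcal N\cap\{y<a\}$ is bounded, because $g\to\infty$. Applying (11) to $W_a+\gamma\chi_{\mathcal N_a}$ shows that $H_\theta-iW_a-w$ is Fredholm of index $0$. Proposition 7 gives $r\in(0,\gamma)$, independent of $a$, such that $H-iW_a-w$ is invertible for $|w+\frac12|\le r$. We take $r$ small enough for (11).

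*Step 3: balls.* Fix $a$. The balls $\Lambda_k$ with radius $k$ and centre $(0,a-k)$ increase to $\{y<a\}$. Suppose that for infinitely many $k$ there are unit vectors $u_k$ and numbers $w_k$ with $|w_k+\frac12|\le r$ and $(H-i\gamma\chi_{\Lambda_k^c}-w_k)u_k=0$.

Applying (11) with $W=\gamma\chi_{\Lambda_k^c\cup\mathcal N}$ gives $\|u_k\|_{L^2(\mathcal N_a)}\ge c$. The $u_k$ are bounded in $H^2$. By Rellich's theorem, a subsequence converges weakly to some $u\neq0$, and $(H-iW_a-w)u=0$ with $|w+\frac12|\le r$. This contradicts Step 2.

So all sufficiently large $\Lambda_k$ have the required property. For $a=1,2,\dots$ choose one that contains $B_{a-1}$ and the ball chosen previously. ∎

## 5. Proof of Theorem 3(a)

For a real potential, complex conjugation reverses $D_x$. So Corollary 8 cannot apply on the whole space at a point of the spectrum. We construct a potential with a fourfold rotational symmetry that carries one-way edge waves in two conjugate symmetry sectors. Radial barriers do not couple the sectors.

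This doubling is modelled on the quantum spin Hall effect [KM]. Step 1 follows Hatsugai's analysis of edge states [H]. Step 2 produces magnetic flux from a field of unit vectors, as in [OMN].

### Step 1. The Harper operator on a half-lattice

For $k\in\mathbb R/2\pi\mathbb Z$, define $\mathcal L(k)$ on $\ell^2(\{1,2,\dots\})$ by
$$(\mathcal L(k)a)_n=a_{n+1}+a_{n-1}+\beta_na_n,\qquad a_0=0,\qquad\beta_n=2\cos(k+2\pi n/3).$$
The transfer matrix over one period has trace $E^3-6E-2\cos3k$, which is at most $-3$ at $E=1$. So a neighbourhood of $1$ is free of essential spectrum for every $k$.

An eigenvector at such an energy is a decaying Floquet solution with $a_0=0$. This means that $a_3=0$ and $|a_4|<|a_1|$, that is,
$$(E-\beta_1)(E-\beta_2)=1,\qquad|E-\beta_1|<1 .$$
Since $\beta_1+\beta_2=-\beta_0$ and $\beta_1\beta_2=\beta_0^2-3$, the equation reads $E^2+\beta_0E+\beta_0^2=4$. At $E=1$ it forces $2\cos k=(\sqrt{13}-1)/2$.

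There are two such $k$. Passing from one to the other swaps $\beta_1$ and $\beta_2$, which are distinct. So exactly one of them, $k_*$, satisfies the inequality. The eigenvalue there is simple, and its branch satisfies
$$(2+\beta_0)E'(k_*)=2(1+2\beta_0)\sin k_*\ne0 .$$
Let $\mathcal L$ and $\mathcal L'$ be the direct integrals of $\mathcal L(k)$ and $\partial_k\mathcal L(k)$. Then $1\in\sigma(\mathcal L)$. For a small interval $I\ni1$, only this branch near $k_*$ contributes to $1_I(\mathcal L)$. By the Feynman–Hellmann formula, $(\mathcal L,\varsigma\mathcal L')$ satisfies (M) at $1$, where $\varsigma=\operatorname{sgn}E'(k_*)$.

### Step 2. Replacing the flux by a matrix potential

On $\ell^2(\mathbb Z^2;\mathbb C^3)$ let $(S_1a)_{j,n}=a_{j+1,n}$ and $(S_2a)_{j,n}=a_{j,n+1}$. Put
$$\mathcal A=S_1+S_1^*+S_2+S_2^*,\qquad\mathcal J=i(S_1-S_1^*).$$
Index the standard basis $e_n$ of $\mathbb C^3$ modulo $3$, and define the unit vectors
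$$\xi_{j,n}=2^{-1/2}\big(e^{i\pi j(2n-1)/3}e_n+e^{i\pi j(2n+1)/3}e_{n+1}\big).$$
They satisfy $\xi_{j,n}^*\xi_{j,n+1}=\frac12$ and $\xi_{j,n}^*\xi_{j+1,n}=\frac12e^{2\pi in/3}$.

Let $\mathcal P$ act at the site $(j,n)$ by $\mathcal P_{j,n}=\xi_{j,n}\xi_{j,n}^*$ if $n\ge1$, and by $\mathcal P_{j,n}=0$ otherwise. After a Fourier transform in $j$, the compressions of $\mathcal A$ and $\mathcal J$ to $\operatorname{ran}\mathcal P$ are $\frac12\mathcal L$ and $\frac12\mathcal L'$. Set
$$\mathcal K=\tfrac12-\mathcal A+\tau(1-\mathcal P).$$
We claim that there are $c,\eta>0$ such that, for large $\tau$,
$$\|\mathcal Ka\|\le2\eta\|a\|\ \Longrightarrow\ \varsigma\langle\mathcal Ja,a\rangle\ge c\|a\|^2,\qquad\text{and}\qquad\operatorname{dist}(0,\sigma(\mathcal K))<\eta/3.\tag{12}$$

Indeed, if $\|a\|=1$ and $\|\mathcal Ka\|\le2\eta$, then $\|(1-\mathcal P)a\|=O(1/\tau)$ and $\|\mathcal P(\frac12-\mathcal A)\mathcal Pa\|\le2\eta+O(1/\tau)$. So Step 1 gives the implication. For $a\in\operatorname{ran}\mathcal P$ we have
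$$\mathcal K\big(a+\tau^{-1}(1-\mathcal P)\mathcal Aa\big)=\mathcal P(\tfrac12-\mathcal A)a+O(1/\tau)\|a\| .$$
Since $1\in\sigma(\mathcal L)$, this gives the distance bound. Fix such a $\tau$.

### Step 3. A chain of wells

From here on, $O$ and $o$ refer to the limit $\ell\to\infty$, in operator norm where appropriate. Put $t=4e^{-\ell}$, $v_j=v(\cdot-j\ell)$ and $\varphi_j=\varphi(\cdot-j\ell)$. On $L^2(\mathbb R)$ let
$$h=-\partial^2+1+\sum_{j\in\mathbb Z}v_j .$$
Define $\Phi_0:\ell^2(\mathbb Z)\to L^2(\mathbb R)$ by $\Phi_0a=\sum a_j\varphi_j$. We have
$$\int\varphi(x)\varphi(x-\rho)\,dx=\rho/\sinh\rho.\tag{13}$$
Hence $\Phi=\Phi_0(\Phi_0^*\Phi_0)^{-1/2}=\Phi_0(1+O(\ell t))$ is an isometry. With $(Sa)_j=a_{j+1}$, we claim that
$$\|h\Phi\|=O(t),\qquad\Phi^*h\Phi=-t(S+S^*)+o(t),\qquad\Phi^*(2D_x)\Phi=-t\ell\,i(S-S^*)+O(t),\tag{14}$$
and
$$h\ge1-\Phi\Phi^*-o(1).\tag{15}$$

It suffices to check these for $\Phi_0$. We have
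$$h\varphi_n=\sum_{m\ne n}v_m\varphi_n,\qquad |v_m\varphi_n|\le Ce^{-|x-m\ell|}e^{-|m-n|\ell}.$$
This gives the first bound in (14). It also gives $|\langle v_m\varphi_n,\varphi_j\rangle|\le Ce^{-|j-m|\ell/2-|m-n|\ell}$. So, up to $O(t^{3/2})$, only the terms $m=j=n\pm1$ contribute to $\Phi_0^*h\Phi_0$. Each of them equals
$$-\int\operatorname{sech}^3x\,\operatorname{sech}(x-\ell)\,dx=-t(1+o(1)).$$
The third formula in (14) follows by differentiating (13).

For (15), apply the IMS localisation formula with a partition $\sum\chi_j^2=1$. Take $\chi_j=1$ for $|x-j\ell|\le\ell/4$, $\chi_j=0$ for $|x-j\ell|\ge3\ell/4$, and $|\chi_j'|\le C/\ell$. Since $-\partial^2+1+v_j\ge1-\langle\cdot,\varphi_j\rangle\varphi_j$, we get
$$\langle hu,u\rangle\ge(1-o(1))\|u\|^2-\sum_j|\langle u,\chi_j\varphi_j\rangle|^2 .$$
The map $a\mapsto\sum a_j\chi_j\varphi_j$ equals $\Phi+o(1)$, which proves (15).

Put $\hat h=(1-\Phi\Phi^*)h(1-\Phi\Phi^*)$. Then $h-\hat h=O(t)$. For large $\ell$ we have $\ker\hat h=\operatorname{ran}\Phi$ and $\sigma(\hat h)\subset\{0\}\cup[\frac9{10},\infty)$.

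### Step 4. The transverse variables

Write points of $\mathbb R^d$ as $(x,y,\zeta)$ with $\zeta\in\mathbb R^{d-2}$. For $m\in\mathbb Z/4\mathbb Z$, *sector $m$* consists of the functions that are multiplied by $i^m$ under a quarter turn in $(\zeta_1,\zeta_2)$. Let
$$\mathcal O=-\Delta_\zeta+q(\zeta)-\tfrac35-(d-4),\qquad q=\frac{\zeta_1^2+\zeta_2^2}{400}+\sum_{j\ge3}\zeta_j^2 .$$
This oscillator has spectrum in $\frac1{10}\mathbb Z\cap[-\frac12,\infty)$. Its kernel has an orthonormal basis $\psi_m$, $m=\pm1,\pm3,\pm5$. Here $\psi_m$ has angular momentum $m$ and vanishes to order exactly $|m|$ at $\zeta_1=\zeta_2=0$. Sector $1$ contains $\psi_1,\psi_{-3},\psi_5$, and sector $3$ contains their conjugates.

The nine products $\overline{\psi_m}\psi_{m'}$ with $m,m'\in\{1,-3,5\}$ are linearly independent. Indeed, no two have both the same angular momentum $m'-m$ and the same order of vanishing $|m|+|m'|$. They are all invariant under the quarter turn.

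By duality, every Hermitian $3\times3$ matrix therefore has the form $(\int\overline{\psi_m}U\psi_{m'})$ for some bounded real function $U(\zeta)$ invariant under the quarter turn. Using a linear right inverse, choose uniformly bounded such functions $U_{j,n}$ with matrices $\frac12+\tau(1-\mathcal P_{j,n})$.

To obtain a bounded potential, let $\mathcal O_L$ be $\mathcal O$ with $q$ replaced by $\min(q,L)$. As $L\to\infty$, the forms increase to that of $\mathcal O$ and $\inf\sigma_{\rm ess}(\mathcal O_L)\to\infty$. Hence $\mathcal O_L\to\mathcal O$ in the norm resolvent sense. Choose $L=L(\ell)\to\infty$ so large that the six eigenvalues nearest $0$ are $O(t^2)$.

Let $\hat{\mathcal O}$ be $\mathcal O_L$ with these six eigenvalues replaced by $0$. Its kernel meets sectors $0$ and $2$ trivially. In sector $1$ the kernel is the range of an isometry $\iota$ defined on $\mathbb C^3$. We choose $\iota$ so that the images of the basis vectors converge to $\psi_1,\psi_{-3},\psi_5$.

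### Step 5. The operator

Let $U(x,y,\zeta)=U_{j,n}(\zeta)$ when $(x,y)$ lies in the square of side $\ell$ centred at $(j\ell,n\ell)$. Define
$$H=h_x+h_y+\mathcal O_L+tU,\qquad\hat H=\hat h_x+\hat h_y+\hat{\mathcal O}.$$
Then $H=-\Delta+V$, where $V$ is real, bounded, and invariant under the quarter turn. It is bounded below uniformly in $\ell$.

We have $H-\hat H=O(t)$, and the nonzero spectrum of $\hat H$ lies outside $(-\frac1{20},\frac1{20})$. In sectors $0$ and $2$ the kernel of $\hat H$ is trivial. So for large $\ell$, $H$ has no spectrum in $(-\frac1{40},\frac1{40})$ in these sectors.

In sector $1$, the kernel of $\hat H$ is the range of the isometry $\Psi=\Phi\otimes\Phi\otimes\iota$. Cutting off each $\varphi_j$ outside its own cell changes $\Phi$ by $o(1)$. Hence $\Psi^*U\Psi=\frac12+\tau(1-\mathcal P)+o(1)$. Together with (14), this gives
$$\|H\Psi\|=O(t),\qquad\Psi^*H\Psi=t(\mathcal K+o(1)),\qquad\Psi^*(2D_x)\Psi=-t\ell\mathcal J+O(t).\tag{16}$$

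Let $u$ be a unit vector in sector $1$ with $\|Hu\|\le\eta t$. Write $u=\Psi a+u'$ with $u'\perp\operatorname{ran}\Psi$. Then $\|\hat Hu'\|=O(t)$, so $\|u'\|$, $\|Hu'\|$ and $\|\nabla u'\|$ are all $O(t)$. In particular $\Psi^*Hu'=(H\Psi)^*u'=O(t^2)$. Thus $\|a\|=1-o(1)$ and $\|\mathcal Ka\|\le\eta+o(1)$. By (12) and (16),
$$\langle-2\varsigma D_xu,u\rangle\ge c\,t\ell\,(1-o(1))-O(t)\ge t\tag{17}$$
for large $\ell$, uniformly in $u$.

It remains to find spectrum in this window. By (12) there is a unit vector $a$ with $\|\mathcal Ka\|\le\eta/3$. Put
$$u=\Psi a-\hat H^{-1}(1-\Psi\Psi^*)H\Psi a,$$
where the inverse is taken on $(\ker\hat H)^\perp$. Then $\|u\|\ge1$ and $Hu=\Psi\Psi^*H\Psi a+O(t^2)$. So for large $\ell$ there is $\lambda\in\sigma(H)$ with $|\lambda|\le\eta t/2$. Fix such an $\ell$ and $\lambda$.

By (17), condition (M) holds at $\lambda$ in sector $1$ with $J=-2\varsigma D_x$. By complex conjugation it holds in sector $3$ with the opposite sign. In sectors $0$ and $2$ it holds vacuously. Every radial barrier preserves the four sectors, so Corollary 8, applied in each sector, completes the proof. ∎
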